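# Cyclic sieving on finite flag varieties: product formulas exist exactly in types A, C and G₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berget and Huang proved cyclic sieving for every maximal torus of $GL_n(\mathbb F_q)$ on every partial flag variety. Their polynomial is a sum over minimal coset representatives of products of $q$-numbers, one for each inversion. They asked whether this extends to other groups. We show that, for split groups with irreducible root system, such formulas exist for all $q$, all tori and all flag varieties if and only if the type is $A_n$, $C_n$ or $G_2$. In every type we also construct them for the tori lying in a split Levi subgroup of type A.

## 1. Introduction

Let $G$ be a connected reductive group, split over $\mathbb F_q$, with Frobenius map $F$. Fix a split maximal torus and Borel subgroup $T_0\subset B$, with root system $\Phi$ and Weyl group $W$. For a set $J$ of simple roots, let $P_J$ be the standard parabolic subgroup and $W^J$ the set of minimal representatives of $W/W_J$.

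For $w\in W$ put
$$T_w=\{t\in T_0: t^q=w(t)\},\qquad F_w=\dot w^{-1}F:G/P_J\to G/P_J .$$
By Lang's theorem, the actions of the maximal tori of $G(\mathbb F_q)$ on $(G/P_J)(\mathbb F_q)$ are the actions of the groups $T_w$ on $(G/P_J)^{F_w}$. Only the conjugacy class of $w$ matters. Let $\pi_J(t)$ be the number of fixed points of $t\in T_w$.

Fix an embedding $\overline{\mathbb F}_q^{\times}\hookrightarrow\mathbb C^\times$, so that roots give complex characters of $T_w$. For a character $\lambda:T_w\to\mathbb C^\times$ write
$$[\lambda]=1+\lambda+\dots+\lambda^{q-1}.$$
A **$q$-product of degree $d$** is a function $\theta\,[\lambda_1]\cdots[\lambda_d]$, where $\theta$ and the $\lambda_i$ are arbitrary characters. This includes every product of $d$ Berget–Huang $q$-numbers $(a^q-b^q)/(a-b)$ with $a,b$ monomials. It is a **root product** if every $\lambda_i$ is a root.

A **product formula** is an identity
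$$\pi_J=\sum_{v\in W^J}\operatorname{wt}(v),\qquad \operatorname{wt}(v)\text{ a $q$-product of degree }\ell(v).\tag{1}$$
If $T_w$ is written as a product of cyclic groups, its characters become monomials. Then (1) is a cyclic sieving phenomenon whose polynomial has nonnegative coefficients and refines $\sum_{v\in W^J}q^{\ell(v)}$ factor by factor.

### Previous results

Reiner, Stanton and White [RSW] proved cyclic sieving for the torus $\mathbb F_{q^n}^\times\subset GL_n(\mathbb F_q)$. Reiner–Stanton [RS] and Hivert–Reiner [HR] put it in the form (1). Berget and Huang [BH] obtained (1) for all tori of $GL_n$, with root products independent of $J$. In their §5 they asked whether this extends to other groups. We take (1) as the precise form of that question.

Outside $GL_n$, Fu, Reiner, Stanton and Thiem [FRST] proved cyclic sieving for a cyclic group acting on nondegenerate subspaces of a unitary space. Jantzen [J] and Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson [BFKM] gave formulas for modular reductions which express $\pi_J$ through virtual characters of $G$. These do not give positive products. I know of no earlier extension of the Berget–Huang theorem to another family, and no earlier obstruction to one.

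### New results

**Theorem A.** Let $q$ be any prime power. Suppose that either

1. every component of $\Phi$ has type $A_n$, $C_n$ or $G_2$, and $w$ is arbitrary; or
2. $\Phi$ is arbitrary, and $w$ lies in a parabolic subgroup of $W$ whose components all have type A.

Then there are explicit root products $\operatorname{wt}(v)$ of degree $\ell(v)$, for $v\in W$, such that (1) holds for all $J$ simultaneously.

**Theorem B.** Let $\Phi$ have type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ or $F_4$. There are $w$, $J$ and an integer $K$ with $2^K>|W|+1$, depending only on $\Phi$, such that:

1. if $q\equiv-1\pmod{2^K}$, then $\pi_J$ is not a sum of fewer than $q$ $q$-products;
2. if $q$ is odd and $q>2^K$, then $\pi_J$ is not a sum of fewer than $q$ root products.

Infinitely many primes satisfy the congruence in part 1. Since $B_2=C_2$ and $D_3=A_3$, we obtain the answer to the question.

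**Corollary.** For irreducible $\Phi$, a product formula exists for all $q$, $w$ and $J$ if and only if $\Phi$ has type $A_n$, $C_n$ or $G_2$.

Oddness of $q$ matters. For even $q$, the bijective isogeny $SO_{2n+1}\to Sp_{2n}$ transports (1) from type $C_n$ to type $B_n$. We do not classify the individual triples $(q,w,J)$ admitting a formula, and we do not treat twisted groups.

## 2. Two preliminary facts

**Fixed loci.** For $t\in T_0$ let $\Phi_t=\{\alpha\in\Phi:\alpha(t)=1\}$, with Weyl group $W_t$. We use the following standard description. The components of $(G/P_J)^t$ are the $C_G(t)^\circ$-orbits of the points $\dot xP_J$. They are flag varieties of $C_G(t)^\circ$, indexed by the double cosets $W_txW_J$. If $t\in T_w$, then $F_w$ sends the component of $x$ to that of $w^{-1}x$. Only stable components contribute to $\pi_J(t)$.

**Changing the group.** It suffices to prove Theorem A(1) for $GL_n$, $GSp_{2n}$ and $G_2$. Indeed, in an identity (1), every character occurring in a weight occurs in $\pi_J$, so it is trivial on central elements. These three groups have connected centre, so by Lang's theorem $T_w$ maps onto the corresponding torus of the adjoint group. The formula therefore descends to the adjoint group. Formulas multiply over direct products and pull back along $G\to G_{\rm ad}$.

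## 3. Weights attached to a polynomial map

We first extend the type A weights from the map $z\mapsto z^q$ to any polynomial $f\in\mathbb C[z]$ of degree at least $2$. Put
$$\langle a,b\rangle=\frac{f(a)-f(b)}{a-b},\qquad \langle a,a\rangle=f'(a).$$
The multiplier of a periodic orbit $O$ of $f$ is $Q_O=\prod_{a\in O}f'(a)$. For a weak composition $\beta$ of $n$, let $S^\beta\subset S_n$ be the set of permutations increasing on each block of positions of $\beta$. We write $\binom{n}{\beta}_Q$ for the Gaussian multinomial coefficient.

Let $z_i=f^{\circ i}(z)$. We define polynomials $\omega_u(z)$, for $u\in S_n$, by the recursion of [RS, §8] and [HR]. For $n=0$ put $\omega=1$. Otherwise let $u(k+1)=1$. Let $u'\in S_k$ and $u''\in S_{n-k-1}$ be the standardizations of the words to the left and right of the letter $1$. Let $g\in S^{(k,n-k-1)}$ be obtained by sorting these two words, deleting $1$ and standardizing. Set
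$$\omega_u(z)=\omega_g(z_1)\,\omega_{u'}(z_0)\,\omega_{u''}(z_{k+1})\prod_{i=0}^{k-1}\langle z_i,z_k\rangle .$$
By induction, $\omega_u$ is a product of $\ell(u)$ factors $\langle z_i,z_j\rangle$ with $0\le i<j<n$. The pairs $(i,j)$ do not depend on $f$.

**Lemma 3.1.** Let $a$ have exact period $d\mid n$ and multiplier $Q$ with $|Q|>1$. Then $\sum_{u\in S^\beta}\omega_u(a)$ equals $\binom{n/d}{\beta/d}_Q$ if $d$ divides every $\beta_j$, and equals $0$ otherwise.

*Proof.* Put $c_j=\beta_1+\dots+\beta_j$ and $D(b,c)=\prod_{b\le i<c}(z_c-z_i)$. We claim that
$$\sum_{u\in S^\beta}\omega_u=\frac{D(0,n)}{\prod_jD(c_{j-1},c_j)}.\tag{2}$$
The letter $1$ is in position $k+1$, where $k=c_{j-1}$ for a unique $j$ with $\beta_j>0$. For fixed $j$, the permutations $g,u',u''$ vary independently. By induction these terms sum to
$$\frac{D(1,n)}{D(1,k+1)D(k+1,n)}\cdot\frac{D(0,k)}{\prod_{i<j}D(c_{i-1},c_i)}\cdot\frac{D(k+1,n)}{D(k+1,c_j)\prod_{i>j}D(c_{i-1},c_i)}\cdot\frac{D(1,k+1)}{D(0,k)}.$$
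This is the right side of (2) multiplied by $(z_{c_j}-z_{c_{j-1}})/(z_n-z_0)$. Summing over $j$ proves (2).

For $i<c$, the polynomial $z_c-z_i$ vanishes at $a$ exactly when $d\mid c-i$. Its derivative there is $(f^{\circ i})'(a)(Q^{(c-i)/d}-1)\ne0$. So $D(b,c)$ vanishes to order $\lfloor(c-b)/d\rfloor$, and (2) vanishes unless $d$ divides every $\beta_j$.

The leading Taylor coefficient of $D(hd,(h+k)d)$ at $a$ is
$$\gamma^kQ^{\binom{h+k}2-\binom h2}\prod_{i=1}^k(Q^i-1),\qquad \gamma=\prod_{0<i<d}(a-f^{\circ i}(a))\neq0.$$
The powers of $\gamma$ and $Q$ cancel in (2), leaving the stated multinomial coefficient. ∎

Now split $\{1,\dots,n\}$ into consecutive intervals $I_1,I_2,\dots$. Let $\sigma$ cycle each interval, sending $i$ to $i+1$ and the last element to the first. Suppose that $f(a_i)=a_{\sigma(i)}$ for all $i$, and that every orbit $O$ occurring has $|Q_O|>1$. The multiset $\{a_1,\dots,a_n\}$ consists of some number $m_O$ of copies of each orbit $O$.

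For $v\in S_n$, let $u_h$ be the standardization of the subword with letters in $I_h$. Let $\bar v$ be obtained by sorting each of these subwords in place. Define
$$\Omega_v=\prod_h\omega_{u_h}(a_{\min I_h})\prod_{i<j,\ \bar v(i)>\bar v(j)}\langle a_{\bar v(i)},a_{\bar v(j)}\rangle .$$
This is a product of $\ell(v)$ factors $\langle a_i,a_j\rangle$ with $i\neq j$. The pairs depend only on $v$ and $\sigma$.

**Proposition 3.2.** For any functions $g_1,g_2,\dots$ on $\mathbb C$,
$$\sum_{v\in S^\beta}\Omega_v\prod_j\ \prod_{c_{j-1}<i\le c_j}g_j(a_{\bar v(i)})=\sum_{k}\prod_O\left(\binom{m_O}{k_{O,1},k_{O,2},\dots}_{Q_O}\prod_j\prod_{a\in O}g_j(a)^{k_{O,j}}\right).$$
Here $k$ runs over arrays of nonnegative integers with $\sum_jk_{O,j}=m_O$ and $\sum_O|O|k_{O,j}=\beta_j$.

*Proof.* Fixing $\bar v$ amounts to fixing the number $\beta^{(h)}_j$ of letters of $I_h$ in block $j$, for all $h$ and $j$. The $u_h$ then range independently over $S^{\beta^{(h)}}$. Let $O_h$ be the orbit belonging to $I_h$. By Lemma 3.1, the sum over the $u_h$ is zero unless all $k^{(h)}_j=\beta_j^{(h)}/|O_h|$ are integers. In that case it is $\prod_h\binom{|I_h|/|O_h|}{k^{(h)}}_{Q_{O_h}}$.

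The letters of $I_h$ in block $j$ of $\bar v$ are consecutive, so they then give $k_j^{(h)}$ full copies of $O_h$. This accounts for the factors $g_j$.

For orbits $O$ and $O'$, the map $f\times f$ permutes the pairs $(a,b)\in O\times O'$ with $a\ne b$. Hence $\prod_{O\times O'}\langle a,b\rangle$ is $1$ if $O\neq O'$, and $Q_O$ if $O=O'$. The inversions of $\bar v$ therefore contribute
$$\prod_{h>h',\ O_h=O_{h'}}\ \prod_{j<j'}Q_{O_h}^{\,k_j^{(h)}k_{j'}^{(h')}}.$$
The multinomial $Q$-Vandermonde identity, applied for each orbit, finishes the proof. ∎

**Type A.** Take $f(z)=z^q$, and let the $a_i$ be the eigenvalues $y_i$ of $t\in T_w\subset GL_n$. Then $Q_O=q^{|O|}$ and $\langle y_i,y_j\rangle=y_j^{q-1}[y_i/y_j]$. A $t$-stable flag is a choice of a flag in each primary component $\mathbb F_{q^{|O|}}^{m_O}$. So the case $g_j=1$ gives (1) with $\operatorname{wt}(v)=\Omega_v$. This recovers the theorem of [BH].

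## 4. Type C

Let $G=GSp_{2n}$. An element $t\in T_w$ has a multiplier $\nu=\nu^q$ and eigenvalues $y_i,\bar y_i$ for $1\le i\le n$, where $\bar y=\nu/y$. The roots are $y_i/y_j$ for $i\ne j$ and $(y_iy_j/\nu)^{\pm1}$. After conjugating $w$, we have $y_i^q\in\{y_{\sigma(i)},\bar y_{\sigma(i)}\}$ with $\sigma$ as in §3.

Define the Dickson polynomials $f$ and $U$ by
$$f(y+\bar y)=y^q+\bar y^q,\qquad U(y+\bar y)=\frac{y^q-\bar y^q}{y-\bar y}.$$
Differentiation gives $f'=qU$. With $a_i=y_i+\bar y_i$ we have $f(a_i)=a_{\sigma(i)}$. Since $a_i-a_j=(y_i-y_j)(1-\nu/(y_iy_j))$, we get
$$\langle a_i,a_j\rangle=y_j^{q-1}\,[y_i/y_j]\,[\nu/(y_iy_j)],\qquad U(a_i)=y_i^{q-1}[\nu/y_i^2].$$
For $v\in S_n$ and $S\subset\{1,\dots,n\}$, it follows that
$$\Theta(v,S)=\Omega_v\prod_{i\in S}U(a_{\bar v(i)})$$
is a root product on $T_w$ of degree $2\ell(v)+|S|$.

Let $G/P_J$ parametrize isotropic flags with dimension jumps $\beta_1,\dots,\beta_p$. Put $\beta_*=n-\sum_j\beta_j$.

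**Counting stable flags.** The symplectic space is the orthogonal sum of $t$-stable subspaces $V_O$, one for each orbit $O$ of $f$ among the $a_i$. Stable isotropic flags decompose accordingly.

Fix $O$ and $y+\bar y\in O$. Put
$$d=|O|,\qquad r=q^d,\qquad m=m_O,\qquad \epsilon=\prod_{a\in O}U(a),\qquad Q=Q_O=r\epsilon .$$
There are three cases. In the first two, the product defining $\epsilon$ telescopes.

| case | $\epsilon$ | $Q$ | stable isotropic subspaces of $V_O$ of dimension $db$ |
|---|---|---|---|
| $y^r=y\ne\bar y$ | $1$ | $r$ | pairs $E\subset\mathbb F_r^m$, $E'\subset(\mathbb F_r^m)^*$ with $E\perp E'$ and $\dim E+\dim E'=b$ |
| $y^r=\bar y\ne y$ | $-1$ | $-r$ | isotropic subspaces of dimension $b/2$ in Hermitian $\mathbb F_{r^2}^m$ |
| $y=\bar y$ | $r$ | $r^2$ | isotropic subspaces of dimension $b$ in symplectic $\mathbb F_r^{2m}$ |

We claim that in all three cases the number of stable isotropic flags in $V_O$ with jumps $db_1,\dots,db_p$ is
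$$\binom{m}{b_1,\dots,b_p,b_*}_Q\ \prod_{j=1}^pH_{b_j},\qquad H_b=\sum_{k=0}^b\epsilon^k\binom bk_Q,\qquad b_*=m-\sum_jb_j .\tag{3}$$

In the first case, (3) counts the flags $E_1\subset\dots\subset E_p\subset E_p'^{\perp}\subset\dots\subset E_1'^{\perp}$, as required.

For the other two, write $(x)_m=\prod_{i=1}^m(1-x^i)$. The order formulas for unitary and symplectic groups give the respective counts
$$\frac{(-r)_m}{(-r)_{b_*}\prod_j(r^2)_{b_j/2}}\qquad\text{and}\qquad\frac{(r^2)_m}{(r^2)_{b_*}\prod_j(r)_{b_j}},$$
where the first is read as $0$ if some $b_j$ is odd. These agree with (3) by two identities of Gauss:

- If $\epsilon=-1$, then $H_b=0$ for odd $b$, and $H_b=(Q)_b/(Q^2)_{b/2}$ for even $b$.
- If $\epsilon=r$ and $Q=r^2$, then $H_b=(r^2)_b/(r)_b$.

Both follow by induction from the Rogers–Szegő recurrence $H_{b+1}=(1+\epsilon)H_b+\epsilon(Q^b-1)H_{b-1}$; see [A, Ch. 3].

**Assembling the weights.** Multiply (3) over all $O$, sum over the jumps, and expand each $H_b$. Then group the terms by the weak composition
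$$\gamma=(\beta_1^+,\beta_1^-,\dots,\beta_p^+,\beta_p^-,\beta_*),\qquad \beta_j^++\beta_j^-=\beta_j .$$
Here $\beta_j^-$ is the sum over $O$ of $|O|$ times the index $k$ chosen in $H_{b_j}$.

The terms belonging to $\gamma$ form the right side of Proposition 3.2 for $\gamma$, with the function $U$ on the minus blocks and $1$ on the others. Hence
$$\pi_J=\sum_\gamma\sum_{v\in S^\gamma}\Theta(v,S(\gamma)),\tag{4}$$
where $S(\gamma)$ is the union of the minus blocks.

Define $\operatorname{Des}(v,S)\subset\{1,\dots,n\}$ to consist of:

- each $i<n$ with $i\in S$ and $i+1\notin S$;
- each $i<n$ with $v(i)>v(i+1)$ such that $i,i+1$ are both in $S$ or both outside $S$;
- $n$, if $n\in S$.

The complement of $J$ is $J^c=\{\beta_1,\beta_1+\beta_2,\dots,n-\beta_*\}$. So (4) says
$$\pi_J=\sum_{\operatorname{Des}(v,S)\subset J^c}\Theta(v,S).\tag{5}$$

At $t=1$ we have $\pi_J(1)=\sum_{x\in W^J}q^{\ell(x)}$, for every $q$ and $J$. By (5) and inclusion–exclusion, the statistic $(\operatorname{Des}(v,S),\,2\ell(v)+|S|)$ has the same distribution as (descent set, length) on $W$. Match corresponding classes in lexicographic order. This gives a bijection $x\mapsto(v,S)$ independent of $q$, $w$ and $J$. Setting $\operatorname{wt}(x)=\Theta(v,S)$ proves Theorem A(1) in type C. ∎

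## 5. Proof of Theorem A(2)

After conjugation, $w$ is a Coxeter element of a standard parabolic subgroup $W_I$ whose components have type A. Let $L$ be the corresponding Levi subgroup. We may choose $w$ so that, in each factor $PGL_n$ of $L_{\rm ad}$, elements of the torus lift to $\operatorname{diag}(y,y^q,\dots,y^{q^{n-1}})$ with $y\in\mathbb F_{q^n}^\times$. Sections 2 and 3 give weights $\operatorname{wt}_L$ on $W_I$.

Write $v=ux$ with $u\in W_I$ and $x$ minimal in $W_Iv$. Put $N(x)=\Phi^+\cap x\Phi^-$ and define
$$\operatorname{wt}(v)=\operatorname{wt}_L(u)\prod_{\alpha\in N(x)}[\alpha].$$
This is a root product of degree $\ell(v)$.

We have $v\in W^J$ exactly when $x$ is minimal in $W_IxW_J$ and $u\in W_I^{J'}$, where $J'=I\cap xJ$ [GP, §2.1]. For such $x$, the piece $P_I\dot xP_J/P_J$ is an $L$-equivariant and $F_w$-equivariant bundle over $L/(L\cap P_{J'})$. Its fibre over the base point is an affine space with $T_0$-weights $N(x)$. The set $N(x)$ is $W_{J'}$-stable.

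Let $t\in T_w$. In each factor $PGL_n$, the eigenvalues of the lift of $t$ form copies of one Frobenius orbit. A component of the fixed locus of $t$ in the base is determined by the eigenvalues on the successive quotients of the flag. So at most one component is stable. If one is, it contains the base point.

If no component is stable, then both the number of fixed points in this piece and the sum of its weights are zero.

Otherwise let $e=|N(x)\cap\Phi_t|$. Over each rational point of the stable component, the $t$-fixed part of the fibre is geometrically an affine space of dimension $e$. It therefore has $q^e$ rational points. Stability also gives $t^q=k(t)$ for some $k\in W_{J'}$. So the multiset $\{\alpha(t):\alpha\in N(x)\}$ is stable under $q$-th powers, and $\prod_{\alpha\in N(x)}[\alpha](t)$ telescopes to $q^e$.

Thus the weights count the fixed points in each piece. Summing over $x$ gives (1). ∎

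## 6. Type G₂

Let $\mathbb T$ be the complex torus with the same character lattice as $T_0$, and view $t\in T_w$ in $\mathbb T$. Let $\mathcal R_t$ be the quotient of $\mathbb C[\mathbb T]$ by the ideal generated by the $W$-invariants vanishing at $t$. Since $t^q\in Wt$, the map $(\Psi h)(y)=h(y^q)$ acts on $\mathcal R_t$. It commutes with $W$.

The next lemma is a version of Jantzen's trace formula; see [J] and [BFKM, §2.3].

**Lemma 6.1.** If $G$ is semisimple and simply connected, then $\pi_J(t)=\operatorname{tr}(\Psi\mid\mathcal R_t^{W_J})$.

*Proof.* By Steinberg's connectedness theorem, the stabilizer of $t$ in $W$ is $W_t$. The algebra $\mathcal R_t$ is the product of its local rings at the points $t'=x^{-1}(t)$. In logarithmic coordinates, the local ring at $t'$ is the coinvariant algebra of $W_{t'}$.

By Borel's presentation, this is the cohomology of the component of $(G/B)^t$ through $\dot xB$, with coefficients in $\overline{\mathbb Q}_l\cong\mathbb C$. The isomorphism sends a character $\lambda$ to $\lambda(t')\exp c_1(\mathcal L_\lambda)$. The same presentation identifies $\mathcal R_t^{W_J}$ with $H^*((G/P_J)^t)$.

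The map $F_w$ sends the component of $t'$ to that of $t'^q$, and $F_w^*$ multiplies $c_1(\mathcal L_\lambda)$ by $q$. So $F_w^*$ corresponds to $\Psi$, and the Grothendieck–Lefschetz formula gives the result. ∎

For $G_2$ use coordinates with $y_1y_2y_3=1$. The short roots are $y_i^{\pm1}$. The long roots are $\alpha_i^{\pm1}$, where $\alpha_1=y_2/y_3$, $\alpha_2=y_3/y_1$ and $\alpha_3=y_1/y_2$. We have $W=S_3\times\{\pm1\}$. The two simple reflections are conjugate to $(23)$ and $-(23)$. Call the corresponding permutation characters $\pi_1$ and $\pi_2$. Put
$$\Delta=\prod_i(1-y_i),\quad\Delta'=\prod_i(1-\alpha_i),\quad b=\prod_i[y_i],\quad b'=\prod_i[\alpha_i].$$
Then $\Psi\Delta=b\Delta$ and $\Psi\Delta'=b'\Delta'$, and $b,b'$ are $W$-invariant.

Let $e_1,e_2$ be the elementary symmetric functions of the $y_i$. Then $\Delta=e_2-e_1$ and $\mathbb C[\mathbb T]^W=\mathbb C[e_1+e_2,\Delta^2]$, while $\Delta'$ is a Vandermonde determinant. So the isotypic parts of $\mathbb C[\mathbb T]$ for the four linear characters of $W$ are freely generated over the invariants by $1$, $\Delta$, $\Delta'$ and $\Delta\Delta'$.

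In both two-dimensional irreducible representations of $W$, every reflection fixes a line. Let $E(t)$ be the total trace of $\Psi$ on their multiplicity spaces in $\mathcal R_t$. Lemma 6.1 gives
$$\pi_1=1+b+E,\qquad\pi_2=1+b'+E,\qquad\pi_\emptyset=1+b+b'+bb'+2E.\tag{6}$$

Put $\delta=\Delta(t)$. Let $m_a$ be the multiplicity of $a$ among $y_1(t),y_2(t),y_3(t)$, and set
$$\tau(t)=\sum_{a^q=a}(1+q+\dots+q^{m_a-1}).$$
If these three values are permuted by $q$-th powers, then $\tau(t)$ is the trace of $Y\mapsto Y^q$ on $\mathbb C[Y]/\prod_i(Y-y_i(t))$. We claim that
$$\pi_1=(1+b)\tau.\tag{7}$$
The algebra $\mathcal R_t^{(23)}$ is obtained from $\mathbb C[\Delta]/(\Delta^2-\delta^2)$ by adjoining $Y=y_1$ subject to $Y^3-e_1Y^2+e_2Y-1=0$. There are two cases.

- If $\delta\neq0$, it is the product of the two algebras $\mathbb C[Y]/\prod_i(Y-y_i(t)^{\pm1})$. For $w\in S_3$, $\Psi$ preserves both and $b(t)=1$. Otherwise $\Psi$ swaps them and $b(t)=-1$.
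- If $\delta=0$, then $t$ is a permutation of $(1,c,c^{-1})$, so its coordinates are permuted by $q$-th powers. The quotient by $\Delta$ has trace $\tau$, and the ideal generated by $\Delta$ has trace $b\tau$.

This proves (7).

We next choose root products $p_1,p_2$ of degrees $1,2$ such that $\tau=1+p_1+p_2$ wherever $1+b\ne0$. If $w\notin S_3$, only points with $\delta=0$ need checking.

- **$w\in S_3$.** Use the type A formula for $SL_3$ acting on $\mathbb P^2$.
- **$w=-(23)$ or $w=-(123)$.** Here $\delta=0$ forces $y_1=1$, respectively $t=1$. In both cases $t^q=t$. Use the split formula from §5, namely $p_1=[y_1/y_2]$ and $p_2=[y_1/y_3][y_2/y_3]$.
- **$w=-1$.** Take $p_1=\alpha_1^2[\alpha_1]$ and $p_2=[\alpha_2][\alpha_3]$. On this torus $[\alpha]=-\alpha^{-1}$ wherever $\alpha\ne1$. At a permutation of $(1,c,c^{-1})$, both $\tau$ and $1+p_1+p_2$ equal $1$ if $c^2\neq1$. They equal $q+2$ if $c$ has order $2$, and $1+q+q^2$ if $c=1$.

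Hence $E=(1+b)(p_1+p_2)$.

Each one-element descent class of $W$ contains one element of each length $1,\dots,5$. Give these elements the weights
$$p_1,\ p_2,\ b,\ bp_1,\ bp_2\quad\text{(for }\pi_1),\qquad p_1,\ p_2,\ b',\ bp_1,\ bp_2\quad\text{(for }\pi_2).$$
Give the identity weight $1$ and the longest element weight $bb'$. By (6), formula (1) holds for every $J$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We restrict a supposed formula to a Levi subgroup of type $B_3$ or $D_4$. We then count pairs of factors in two ways, and obtain an inequality that fails in each type.

Two elementary facts are used repeatedly.

**(U)** A nonzero linear combination $g=\sum c_\chi\chi$ of at most $n$ characters of a finite abelian group is nonzero on a proportion $\rho\ge1/n$ of the group. This is the uncertainty principle [DS]. It follows from $\max|g|\le\sum|c_\chi|\le n\rho\max|g|$.

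**(P)** An integer polynomial that vanishes at $q$ or at $-q$, and has all coefficients smaller than $q$ in absolute value, is zero. Indeed, its lowest nonzero coefficient would be divisible by $q$.

### Setup

Let $L$ be the standard Levi subgroup whose root system $R$ has type $B_3$ if $\Phi$ is $B_n$ or $F_4$, and type $D_4$ otherwise. Let $w$ be the longest element of its Weyl group $W_R$. It acts as $-1$ on the span of $R$. Choose a cocharacter $\eta$ such that $\langle\alpha,\eta\rangle=0$ exactly for $\alpha\in R$. In this section angle brackets denote the usual pairing.

The set $J$ is chosen in Step 5. Identify $W/W_J$ with the orbit $W\varpi$ of a dominant weight, and put $N=|W^J|$.

The fixed locus $Y=(G/P_J)^\eta$ is a disjoint union of flag varieties of $L$, one for each $W_R$-orbit in $W\varpi$. Let $P_Y(x)=\sum_db_dx^d$ count its Schubert cells by dimension. Then $P_Y(1)=N$ and $|Y^{F_w}|=P_Y(q)$.

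Write $\mu_n$ for the group of $n$-th roots of unity. The torus $T_w$ contains $\eta(\mu_{q-1})$. It also contains the group $A$ generated by all $\alpha^\vee(\mu_{q+1})$ with $\alpha\in R$. Let $\pi_Y$ be the permutation character of $A$ on $Y^{F_w}$.

We take $K$ large in terms of $\Phi$. In particular $q$ is odd and $q>2N$. Suppose that $\pi_J$ is a sum of the kind excluded by Theorem B. Evaluating at $1$ and using uniqueness of base-$q$ expansions, we may write it as
$$\pi_J=\sum_{v\in W^J}\theta_v\prod_{\lambda\in\Lambda_v}[\lambda],\tag{8}$$
where $\Lambda_v$ is a list of $\ell(v)$ characters.

### Step 1. Making the exponents small

Let $\Gamma$ be the list of all members of all the $\Lambda_v$, followed by all roots. Its length $M$ does not depend on $q$. Put $\varepsilon=1/(2(N+1)M)$.

Let $\phi$ range over $\eta$ and the coroots of $R$. Put $n_\eta=q-1$, and $n_\phi=q+1$ for a coroot $\phi$. We claim that there are integers $h\ge1$ and $a(\gamma,\phi)$, for $\gamma\in\Gamma$, such that:

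- $\gamma(\phi(\zeta^h))=\zeta^{a(\gamma,\phi)}$ for all $\zeta\in\mu_{n_\phi}$, and $|a(\gamma,\phi)|\le\varepsilon n_\phi$;
- $a(\alpha,\phi)=h\langle\alpha,\phi\rangle$ for the roots $\alpha$ appended to the list;
- $-1$ is an $h$-th power in $\mu_{q+1}$.

In part 2 of the theorem, all members of $\Gamma$ are roots and $q$ is large and odd. So $h=1$ works.

In part 1, Dirichlet's simultaneous approximation theorem gives the first property for some $h\le h_0$, where $h_0$ depends only on $\Phi$. For large $q$ we may choose the exponents of the roots as in the second property. The third holds once $2^K>h_0$.

If $a(\gamma,\phi)\neq0$, then $\zeta^{a(\gamma,\phi)}$ takes any given value on a proportion at most $\varepsilon$ of $\mu_{n_\phi}$.

### Step 2. Passing to the Levi subgroup

Let $\Lambda_v'$ be the sublist of $\Lambda_v$ on which $a(\lambda,\eta)=0$, and let $d_v$ be its length.

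Fix $s\in A$. Call $\zeta\in\mu_{q-1}$ generic if $\gamma(\eta(\zeta^h)s)\neq1$ for every $\gamma\in\Gamma$ with $a(\gamma,\eta)\neq0$. The nongeneric $\zeta$ have proportion at most $M\varepsilon=1/(2(N+1))$. For generic $\zeta$, the fixed locus of $\eta(\zeta^h)s$ is $Y^s$, by §2. So (8) gives
$$\pi_Y(s)=\sum_v\theta_v(\eta(\zeta^h))\,\theta_v(s)\prod_{\lambda\in\Lambda'_v}[\lambda](s)\prod_{\lambda\in\Lambda_v\setminus\Lambda'_v}\frac{1-\zeta^{a(\lambda,\eta)}\lambda(s)^q}{1-\zeta^{a(\lambda,\eta)}\lambda(s)}.\tag{9}$$

For $s=1$ this reads $P_Y(q)=\sum_v\theta_v(\eta(\zeta^h))q^{d_v}$. By (U) it holds for every $\zeta$. Comparing with $\zeta=1$ and using the triangle inequality shows that $\theta_v(\eta(\zeta^h))=1$ for all $v$ and $\zeta$. By (P),
$$\sum_vx^{d_v}=P_Y(x).\tag{10}$$

For general $s$, clear the denominators in (9). The result is a Laurent polynomial equation in $\zeta$ whose exponents lie in an interval of length at most $M\varepsilon(q-1)\le(q-1)/4$. It has at least $3(q-1)/4$ nonzero solutions. Hence (9), with $\theta_v(\eta(\zeta^h))$ replaced by $1$, is an identity of rational functions of $\zeta$.

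Let $\zeta\to0$. Each fraction tends to $1$ or to $\lambda(s)^{q-1}$, according to the sign of $a(\lambda,\eta)$. So there are characters $\theta_v'$ of $A$ with
$$\pi_Y=\sum_v\theta_v'\prod_{\lambda\in\Lambda_v'}[\lambda]\qquad\text{on }A .$$
The centre $Z(L)$ acts trivially on $Y$, and both $\theta'_v$ and $\theta'_v\lambda$ occur in $\pi_Y$. Therefore every $\lambda\in\Lambda_v'$ is trivial on $A\cap Z(L)$.

On $A$ we have $\lambda^{q+1}=1$. So $[\lambda](s)$ is $q$ if $\lambda(s)=1$, and $-\lambda(s)^{-1}$ otherwise. Let $m_v(s)$ be the number of $\lambda\in\Lambda_v'$ with $\lambda(s)=1$. Then, for suitable characters $\chi_v$ of $A$,
$$\pi_Y(s)=\sum_v(-1)^{d_v}\chi_v(s)(-q)^{m_v(s)}.\tag{11}$$

### Step 3. An unsigned count of pairs

Let $\alpha_0\in R$ be a long root, all roots of $D_4$ counting as long. Put $z=\alpha_0^\vee(-1)$.

Let $\mathcal F$ consist of $\alpha_0$ and one root from each pair $\pm\alpha\in R$ orthogonal to $\alpha_0$. Up to conjugacy and signs, $\mathcal F$ is $\{e_1\pm e_2,\ e_3\pm e_4\}$ or $\{e_1\pm e_2,\ e_3\}$. It is an orthogonal basis of the span of $R$, and $w$ is the product of its reflections.

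Let $\mathcal A$ be the set of long roots in $\mathcal F$. For every $\alpha\in\mathcal A$, the roots of $R$ trivial on $\alpha^\vee(-1)$ are exactly $\pm\mathcal F$. Hence $\alpha^\vee(-1)z\in Z(L)$, and
$$\lambda(\alpha^\vee(-1))=\lambda(z)\qquad(\alpha\in\mathcal A,\ \lambda\in\Lambda_v').\tag{12}$$

The components $C$ of $Y^z$ correspond to the orbits on $W\varpi$ of the group generated by the reflections in $\mathcal F$. Define the support $\operatorname{supp}C$ to be the set of roots in $\mathcal F$ not orthogonal to the weights in that orbit. Put $r_C=|\operatorname{supp}C|$. Then $C\cong(\mathbb P^1)^{r_C}$, and $F_w$ preserves $C$ and each of its factors.

For $I\subset\mathcal A$ put
$$Z_I(x)=\sum_{C:\ I\cap\operatorname{supp}C=\emptyset}(1+x)^{r_C}.$$
Then $\pi_Y(z)=Z_\emptyset(q)$ and $Z_\emptyset(1)=N$.

At $s=z$, equation (11) has the form $Z_\emptyset(q)=\sum_v\pm q^{m_v(z)}$. By (P) it is a polynomial identity. Setting the variable equal to $1$ shows that all $N$ signs are positive. Taking half the second derivative at $1$ gives
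$$\sum_v\binom{m_v(z)}2=u,\qquad u:=\sum_C\binom{r_C}2\,2^{r_C-2}.\tag{13}$$

### Step 4. A signed count of pairs

Let $\emptyset\neq I\subset\mathcal A$. Let $m_v(I)$ be the number of $\lambda\in\Lambda_v'$ with $a(\lambda,\alpha^\vee)=0$ for all $\alpha\in I$. Consider the elements
$$s=\prod_{\alpha\in I}\alpha^\vee(\zeta_\alpha^h),\qquad(\zeta_\alpha)\in\mu_{q+1}^I .$$
Outside a proportion at most $M\varepsilon$ of the tuples $(\zeta_\alpha)$, we have $\gamma(s)\ne1$ for each $\gamma\in\Gamma$ that has $a(\gamma,\alpha^\vee)\neq0$ for some $\alpha\in I$. For such tuples, $m_v(s)=m_v(I)$, and the roots of $R$ trivial on $s$ are $\pm(\mathcal F\setminus I)$.

By §2, the component of $Y^s$ through a weight is then $F_w$-stable exactly when that weight is orthogonal to $I$. So the stable components are the $C$ whose support is disjoint from $I$. Thus (11) becomes
$$Z_I(q)=\sum_v(-1)^{d_v}\chi_v(s)(-q)^{m_v(I)}.$$
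By (U), this last equation holds for every tuple, including the trivial one. By (P),
$$\sum_v(-1)^{d_v}x^{m_v(I)}=Z_I(-x).$$
Taking half the second derivative at $x=1$ gives
$$\sum_v(-1)^{d_v}\binom{m_v(I)}2=\#\{C:r_C=2,\ I\cap\operatorname{supp}C=\emptyset\}.\tag{14}$$

Call an unordered pair of entries $\lambda,\lambda'$ of one list $\Lambda_v'$ *special* if $a(\lambda,\alpha^\vee)=a(\lambda',\alpha^\vee)=0$ for some $\alpha\in\mathcal A$. Multiply (14) by $(-1)^{|I|-1}$ and sum over nonempty $I$. By inclusion–exclusion, the special pairs counted with sign $(-1)^{d_v}$ total
$$\kappa:=\#\{C:r_C=2,\ \mathcal A\not\subset\operatorname{supp}C\}.$$
In particular, at least $\kappa$ special pairs lie in lists of even length.

Both members of a special pair are trivial on $\alpha^\vee(-1)$, because $-1$ is an $h$-th power in $\mu_{q+1}$. By (12) they are trivial on $z$. So every special pair is counted in (13), and
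$$\sum_{v:\ d_v\text{ odd}}\binom{m_v(z)}2\le u-\kappa.\tag{15}$$

### Step 5. The contradiction

Choose long roots of $R$ with $\alpha_1+\alpha_2+\alpha_3=0$, and put $z_i=\alpha_i^\vee(-1)$. Inequality (15) holds for each $z_i$. The numbers $u$ and $\kappa$ are the same for all three, since long roots are $W_R$-conjugate.

As $z_1z_2z_3=1$, every character is trivial on at least one $z_i$. Hence $\sum_im_v(z_i)\ge d_v$.

Let $g(d)$ be the minimum of $\sum_{i=1}^3\binom{m_i}2$ over nonnegative integers with $m_1+m_2+m_3\ge d$. By convexity,
$$g(1)=g(3)=0,\qquad g(5)=2,\qquad g(7)=5,\qquad g(9)=9.$$
Put $o=\sum_{d\text{ odd}}b_d\,g(d)$. Adding the three inequalities (15) and using (10) gives
$$\mathcal E:=o-3(u-\kappa)\le0.\tag{16}$$

The quantity $\mathcal E$ is a sum of contributions from the $W_R$-orbits in $W\varpi$. Each contribution depends only on the projection of the orbit to the span of $R$. One-point orbits contribute $0$. We need three other kinds.

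| orbit | cell polynomial | supports | $o$ | $u$ | $\kappa$ | $\mathcal E$ |
|---|---|---|---|---|---|---|
| $\mathbf 8$: a minuscule orbit of $D_4$ or $B_3$ | $1+x+x^2+2x^3+x^4+x^5+x^6$ | two of size 2, neither containing $\mathcal A$ | 2 | 2 | 2 | $2$ |
| $\mathbf 6$: short roots of $B_3$ | $1+x+\dots+x^5$ | $\mathcal A$ and $\{e_3\}$ | 2 | 1 | 0 | $-1$ |
| $\mathbf{24}$: roots of $D_4$ | $(1+x^2)^2(1+x+\dots+x^5)$ | four of size 1, one of size 4 | 32 | 24 | 0 | $-40$ |

In the first row, the supports are two complementary pairs in $\mathcal F$ for $D_4$. For $B_3$ they are $\{e_1+e_2,e_3\}$ and $\{e_1-e_2,e_3\}$. In the last row $(b_5,b_7,b_9)=(4,3,1)$, so $o=8+15+9$.

Now choose $J$ by choosing $W\varpi$ as follows.

| $\Phi$ | $W\varpi$ | nontrivial $W_R$-orbits | $\mathcal E$ |
|---|---|---|---|
| $B_n$ | $(\pm\frac12,\dots,\pm\frac12)$ | $2^{n-3}\times\mathbf 8$ | $2^{n-2}$ |
| $D_n$ | $\pm e_i$ | $\mathbf 8$ | $2$ |
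| $E_6$ | 27 minuscule weights | $3\times\mathbf 8$ | $6$ |
| $E_7$ | 56 minuscule weights | $6\times\mathbf 8$ | $12$ |
| $E_8$ | 240 roots | $24\times\mathbf 8$ and $\mathbf{24}$ | $8$ |
| $F_4$ | 24 short roots | $2\times\mathbf 8$ and $\mathbf 6$ | $3$ |

The first two rows are immediate. The others are checked as follows.

- For $E_6$ and $E_7$, use the branchings $56=27+27+1+1$, $27=16+10+1$, $16=8+8$ and $10=8+1+1$ along $E_7\supset E_6\supset D_5\supset D_4$.
- For $E_8$, let $R$ occupy the first four coordinates. The 64 roots $\pm e_i\pm e_j$ with $i\le4<j$ give 8 orbits $\mathbf 8$, and the 128 half-integral roots give 16 more. The remaining roots are those of $R$ and 24 roots fixed by $W_R$.
- For $F_4$, the short roots are $\pm e_i$ and $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$, and $R$ occupies three coordinates.

In every case $\mathcal E>0$, contradicting (16). This proves Theorem B. ∎

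## References

[A] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[BFKM] R. Bezrukavnikov, M. Finkelberg, D. Kazhdan, C. Morton-Ferguson, *Modular reduction of complex representations of finite reductive groups*, arXiv:2502.09605.

[BH] A. Berget, J. Huang, *Cyclic sieving of finite Grassmannians and flag varieties*, Discrete Math. 312 (2012), 898–910.

[DS] D. Donoho, P. Stark, *Uncertainty principles and signal recovery*, SIAM J. Appl. Math. 49 (1989), 906–931.

[FRST] S. Fu, V. Reiner, D. Stanton, N. Thiem, *The negative q-binomial*, arXiv:1108.4702.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[HR] F. Hivert, V. Reiner, *A multivariate "inv" hook formula for forests*, arXiv:1107.3508.

[J] J. C. Jantzen, *Zur Reduktion modulo p der Charaktere von Deligne und Lusztig*, J. Algebra 70 (1981), 452–474.

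[RS] V. Reiner, D. Stanton, *(q,t)-analogues and $GL_n(\mathbb F_q)$*, arXiv:0804.3074.

[RSW] V. Reiner, D. Stanton, D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.
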